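\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{Existence limit of exact space-time breathers \\ for the double-well Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The double-well Klein-Gordon equation $\partial_t^2u+\alpha\partial_x^2u+(\beta u^2-\mu)u=0$ is the classical field equation of $\phi^4$-theory.
On a circle of length $2\pi/k$, its space-time breathers are time-periodic solutions that keep one sign on each half of the circle.
Takei and Iwata observed breathing motion numerically, proposed the existence limit $-\alpha k^2=\mu-\frac38\beta A^2$ for the amplitude $A$, and reported a finite lifetime.
In this paper the problem is treated rigorously.
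Exactly periodic breathers are shown to exist if and only if $-\alpha k^2<\mu$, with no exceptional parameter values.
Near this threshold, the supremum of the amplitudes of all breathers obeys $-\alpha k^2=\mu-\frac38\beta A^2+\beta^2A^4/(128\mu)+O(A^6)$.
In conclusion, the proposed formula is the leading part of the true limit, and breathers of infinite lifetime exist even beyond it.
The corrected limit also separates confinement from sign reversal for sinusoidal initial functions.
\end{abstract}

\section{Introduction}
Let us look at a scalar field in one space dimension.
On the whole line, breathers are exceptional outside the Sine-Gordon equation \cite{denzler,ggsz}.
On a circle, Takei and Iwata \cite{ti} found numerically that the double-well equation has a breathing mode, which stays positive on one half of the circle and negative on the other.
For the initial function $A\sin kx$, a formal mode analysis led them to the condition
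\begin{equation}\label{ti}
-\alpha k^2\le\mu-\tfrac38\beta A^2 .
\end{equation}
The breathers in their computations had a finite lifetime.
The related rigorous results concern the stability of the stationary wave under odd perturbations \cite{palacios,natali}, the long-time stability of spatially constant oscillations \cite{gjt}, and small periodic solutions under non-resonance hypotheses on the linear frequencies \cite{cw,bambusi}.
With $x$ and $t$ exchanged, \cite{lu} constructs sign-changing doubly periodic solutions for most values of $-\alpha k^2$ slightly above $\mu$, and \cite{ggsz} studies orbits homoclinic to zero for $-\alpha k^2$ slightly below $\mu$.
These works do not decide when a sign-confined periodic solution exists, or how large it can be.

In this paper, exact breathers are proved to exist if and only if $-\alpha k^2<\mu$ (Theorem \ref{th1}).
As $-\alpha k^2\uparrow\mu$, the supremum $A_*$ of their amplitudes is proved to satisfy
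\begin{equation}\label{main}
-\alpha k^2=\mu-\frac38\beta A_*^2+\frac{\beta^2A_*^4}{128\mu}+O\Big(\frac{\beta^3A_*^6}{\mu^2}\Big)
\end{equation}
(Theorem \ref{th2}).
The upper bound on $A_*$ covers all breathers, with no assumption on size, symmetry or period.
The lifetime for the initial functions of \cite{ti} is treated in Theorem \ref{th3}.
No numerical calculation is used.

\section{Mathematical model}
\subsection{Double-well equation and breather solutions}
Let $\alpha<0$, $\beta>0$ and $\mu\in\mathbb R$, let $L$ be the spatial period, and put $k=2\pi/L$.
We measure $x$ in units of $1/k$, $t$ in units of $1/(k\sqrt{-\alpha})$, and $u$ in units of $k\sqrt{-\alpha/\beta}$.
The equation becomes
\[
u_{tt}-u_{xx}-mu+u^3=0,\qquad u(x+2\pi,t)=u(x,t),\qquad m=\frac{\mu}{-\alpha k^2}.\tag{KG}
\]
The function $A\sin kx$ becomes $a\sin x$ with $a^2=\beta A^2/(-\alpha k^2)$, and (\ref{ti}) reads $\frac38a^2\le m-1$.
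We write
\[
\la f,g\ra=\frac2\pi\int_0^\pi fg\,dx,\qquad q(t)=\la u(\cdot,t),\sin x\ra .
\]
A {\it breather} is a $C^2$ solution of (KG) that is periodic and non-constant in $t$, with $u>0$ for $0<x<\pi$ and $u<0$ for $\pi<x<2\pi$ at all times.
Its {\it amplitude} is $\max_tq(t)$.
The supremum of the amplitudes of all breathers is denoted by $a_*(m)$.

If $u$ vanishes at $x=0,\pi$, then
\begin{equation}\label{qeq}
q''=(m-1)q-\la u^3,\sin x\ra ,
\end{equation}
and the following energy is conserved:
\[
E=\tfrac12\la u_t,u_t\ra+\tfrac12\la u_x,u_x\ra-\tfrac m2\la u,u\ra+\tfrac14\la u^2,u^2\ra .
\]
Let $X$ be the class of functions $\sum_{n\ {\rm odd}}f_n\sin nx$.
It is closed under triple products, and it is invariant under (KG).
Let $P$ be the projection that removes the $\sin x$ component, and put $\Lambda=-\partial_x^2-m$ and $\nu=9-m$.
The sum of the moduli of the Fourier coefficients of $f$ is denoted by $\|f\|_0$.
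Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.
We often use $4\sin^3x=3\sin x-\sin3x$, and $|\sin nx|\le n\sin x$ on $[0,\pi]$.

\subsection{Stationary solution}
For $m>1$, Eq.~(KG) has the well-known stationary solution
\[
\phi(x)=\sqrt2\,\kappa b\,{\rm sn}(bx,\kappa),\qquad b=2{\bf K}(\kappa)/\pi,\qquad(1+\kappa^2)b^2=m,
\]
where ${\bf K}$ is the complete elliptic integral.
It belongs to $X$.
Since $\phi^2<m$, it is concave on $[0,\pi]$, and $\phi\ge c\sin x$ there.

Let $q_\phi=\la\phi,\sin x\ra$.
The function $\phi'\sin x-\phi\cos x$ vanishes at $0$ and $\pi/2$, and its derivative is $(\phi^2-m+1)\phi\sin x$.
As $\phi$ increases on $(0,\pi/2)$, this function is negative there, so $\phi/\sin x$ decreases.
Hence $\phi-q_\phi\sin x$, which is orthogonal to $\sin x$, changes sign exactly once on $(0,\pi/2)$, from positive to negative.
The factor $\phi^2+q_\phi\phi\sin x+q_\phi^2\sin^2x$ increases, so $\la\phi^3-q_\phi^3\sin^3x,\sin x\ra\le0$.
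By (\ref{qeq}),
\begin{equation}\label{qphi}
q_\phi^2\ge\tfrac43(m-1).
\end{equation}

The linearization at $\phi$ is $H=-\partial_x^2+V$ with $V=3\phi^2-m$.
Let $\lambda_n$ and $e_n$ be its Dirichlet eigenvalues and normalized eigenfunctions on $(0,\pi)$.
The $e_n$ with odd $n$ span $X$, and $|\lambda_n-n^2|\le\max|V|$.
Pairing $H\phi=2\phi^3$ with $e_1>0$ shows that $\lambda_1>0$.
With a bar denoting the spatial mean, the classical asymptotics are
\begin{equation}\label{asy}
\|e_n-\sin nx\|_0\le\frac Cn,\qquad\lambda_n=n^2+\bar V+\frac{c_V}{n^2}+O(n^{-3}),\qquad c_V=\tfrac14\overline{(V-\bar V)^2}>0 .
\end{equation}
We recall the proof.
For large $n$ and integers $l\ne\pm n$ we have $|l^2-\lambda_n|\ge n$.
The part of $e_n$ orthogonal to $\sin nx$ therefore has norm at most $\|V\|_0\|e_n\|_0/n$, which gives the first estimate.
Next, let $\rho=\sqrt{\lambda-V}$, where $\lambda$ is fixed by $\bar\rho=n$.
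Expanding the square root gives $\lambda=n^2+\bar V+c_Vn^{-2}+O(n^{-4})$.
The function $\psi=(n/\rho)^{1/2}\sin\int_0^x\rho=\sin nx+O(1/n)$ vanishes at $0$ and $\pi$, and
\[
(H-\lambda)\psi=-\rho^{1/2}(\rho^{-1/2})''\psi=\big(-V''/(4n^2)+O(n^{-4})\big)\psi .
\]
Pairing with $e_n$ and using $\overline{V''}=0$ gives $\lambda_n-\lambda=O(n^{-3})$.

We also need the following bound, uniform in real $z$:
\begin{equation}\label{res}
\|g\|_0\le C\big(\|g\|_{L^2}+\|(H-z)g\|_0\big).
\end{equation}
The number of integers $l$ with $|l^2-z|\le2\|V\|_0$ is bounded independently of $z$, so these modes contribute at most $C\|g\|_{L^2}$.
The other modes contribute at most $\|(H-z)g-Vg\|_0/(2\|V\|_0)\le C\|(H-z)g\|_0+\frac12\|g\|_0$.
This proves (\ref{res}).

\section{Theoretical estimates for the amplitude of breather mode}
\subsection{Condition valid for all parameters}
We begin with Kaplan's eigenfunction method \cite{kaplan}.
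Suppose that $u\ge0$ on $[0,\pi]$ for all $t\ge0$, that $u$ vanishes at $0$ and $\pi$, and that $q(0)=a>0$, $q'(0)=0$.
Jensen's inequality for the measure $\frac12\sin x\,dx$ gives $\la u^3,\sin x\ra\ge\frac{\pi^2}{16}q^3$.
Thus
\[
q''\le-g'(q),\qquad g(q)=-\tfrac12(m-1)q^2+\tfrac{\pi^2}{64}q^4 .
\]
If $g(a)>0$, then $g'(a)>0$ and $g<g(a)$ on $[0,a)$.
In that case $q$ starts to decrease, and $\frac12q'^2\ge g(a)-g(q)$ as long as it does so.
Hence $q'$ cannot return to zero, and $q$ becomes negative in finite time.
This contradiction proves the following.

\begin{proposition}\label{p1}
Under the above assumptions, $\frac{\pi^2}{32}a^2\le m-1$.
In particular, this holds for the amplitude $a$ of every breather.
\end{proposition}

\subsection{Profile of the limiting solution}
Let $\ep=\sqrt{m-1}$ be small.
We introduce the effective potential
\begin{equation}\label{W}
W(q)=-\tfrac12\ep^2q^2+\tfrac3{16}q^4-\tfrac1{256}q^6 .
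\end{equation}
Its smallest positive zero $a_0\asymp\ep$ satisfies $\ep^2=\frac38a_0^2-\frac1{128}a_0^4$.
The solution of $Q''=-W'(Q)$ with $Q(0)=a_0$ and $Q'(0)=0$ is given by
\[
Q(t)^2=\frac{16\ep^2/3}{1+d\cosh2\ep t},\qquad d=\sqrt{1-2\ep^2/9}.
\]
With $\sigma=\ep t\ge0$, we have
\begin{equation}\label{Qb}
Q\asymp\ep e^{-\sigma},\qquad-Q'\asymp\ep^2e^{-\sigma}\tanh\sigma,\qquad-Q''(0)\asymp\ep^3 .
\end{equation}
The limiting profile and its residual are
\[
U=Q\sin x+\frac{Q^3}{32}\sin3x,\qquad R=U_{tt}+\Lambda U+U^3 .
\]
Since $Q'^2=-2W(Q)$, we have $R=\sum_nR_n(Q)\sin nx$ with polynomials $R_n$, where $n=1,3,\dots,9$.
The identity $\la U^3,\sin x\ra=\frac34Q^3-\frac3{128}Q^5+O(Q^7)$ shows that $R_1=O(Q^7)$.
In $R_3$, the term $8Q^3/32$ cancels the term $-Q^3/4$ coming from $U^3$.
Therefore
\begin{equation}\label{Rb}
|R_1|\le CQ^7,\qquad|R_n|+Q\,|dR_n/dQ|\le C\ep^2Q^3\quad\mbox{for all }n.
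\end{equation}

\subsection{Condition near the threshold}
We compare an arbitrary breather with $U$ by means of a positive test function for the operator $\mathcal L=\partial_t^2+\Lambda+3U^2$.
For $t\ge0$, put $\zeta=\zeta_0+\zeta_1$, where
\[
\zeta_0=\frac{U_t}{Q''(0)},\qquad\zeta_1=-\frac{3a_0^2}{32}\,\frac{\sin\sqrt\nu t}{\sqrt\nu}\,\chi(t)\sin3x,\qquad\chi(t)={\rm sech}^2\ep t .
\]
The term $\zeta_1$ is chosen so that $\zeta(x,0)=0$ and $\zeta_t(x,0)=\sin x$.
By (\ref{Qb}) and $|\sin\sqrt\nu t|\le C\ep^{-1}\tanh\sigma$, we have $|\zeta_1|\le C\ep^2\zeta_0$ on $[0,\pi]$, and
\begin{equation}\label{zb}
\zeta\asymp\ep^{-1}e^{-\sigma}\tanh\sigma\,\sin x,\qquad|P\zeta|\le C\ep .
\end{equation}
Furthermore, $\mathcal L\zeta_0=R_t/Q''(0)$ and
\[
\mathcal L\zeta_1=-\frac{3a_0^2}{32}\Big(2\chi'\cos\sqrt\nu t+\chi''\frac{\sin\sqrt\nu t}{\sqrt\nu}\Big)\sin3x+3U^2\zeta_1 .
\]
Here $|\chi'|\le C\ep e^{-2\sigma}\tanh\sigma$ and $|\chi''|\le C\ep^2e^{-2\sigma}$.
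Together with (\ref{Rb}), this shows that $Z=\mathcal L\zeta$ satisfies
\begin{equation}\label{Zb}
|Z|\le C\ep^3e^{-2\sigma}\tanh\sigma\,\sin x .
\end{equation}
We extend $\zeta$ and $Z$ evenly to $t<0$, and put $\sigma=\ep|t|$.

Let $u$ be any breather, with the origin of time chosen arbitrarily.
The difference $w=u-U$ satisfies
\[
\mathcal Lw=-R-w^2(u+2U).
\]
We pair this with $\zeta$ and integrate over $t\in\mathbb R$.
This is allowed because $w$ and its derivatives are bounded, while $\zeta$ decays exponentially.
The jump of $\zeta_t$ at $t=0$ gives
\[
2(q(0)-a_0)=-\int\la R,\zeta\ra\,dt-\int\big\la wZ+w^2(u+2U)\zeta,\,1\big\ra\,dt .
\]
By (\ref{Rb}) and (\ref{zb}), $|\la R,\zeta\ra|\le C\ep^6e^{-3\sigma}$.
Since $u\ge0$, completing the square and using (\ref{zb}) and (\ref{Zb}) gives
\[
-wZ-w^2(u+2U)\zeta\le\frac{Z^2}{8U\zeta}\le C\ep^6e^{-2\sigma}.
\]
Integration in $t$ yields $q(0)\le a_0+C\ep^5$, where $C$ does not depend on $u$.

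\begin{proposition}\label{p2}
For small $\ep$, every breather has amplitude at most $a_0+C\ep^5$.
\end{proposition}

\section{Construction of exact breather solutions}
\subsection{Settings}
For $f=\sum f_{jn}e^{i(j\Omega\sigma+nx)}$, where $\sigma$ is a rescaled time, let
\[
\|f\|_s=\sum_{j,n}(1+|j|\Omega)^s|f_{jn}|,\qquad s\ge0 .
\]
These norms are submultiplicative.
The unknowns below are real and even in $\sigma$, and they belong to $X$ as functions of $x$.
A solution with finite $\|u\|_2$ has finite $\|u_{xx}\|_0$ by the equation, so it is of class $C^2$.

As in Bambusi \cite{bambusi}, we choose frequencies for which the linear operator has a bounded inverse, and then use the contraction principle.
Removing resonances by a symmetry class goes back to Coron \cite{coron}.
The main task here is to find such frequencies without excluding any value of $m$.

\subsection{Breathers around the stationary solution}\label{s42}
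Fix $m>1$ and let $N$ be a large odd integer.
In this subsection, constants may depend on $m$ but not on $N$.
Put
\[
(\delta,\gamma,\theta_N)=\begin{cases}(N^{-5/2},\ N^{-3/4},\ N^{-1})&\mbox{if }\bar V\ne0,\\(N^{-5},\ c_VN^{-2},\ N^{-3})&\mbox{if }\bar V=0.\end{cases}
\]
In both cases $N\sqrt\delta\to0$ and $\sqrt\delta/\gamma\to0$ as $N\to\infty$.
Let $I=\{\omega>0:\delta\le\lambda_N-\omega^2\le4\delta\}$, so that $|I|\asymp\delta/N$.

\begin{lemma}\label{l1}
For large $N$, uncountably many $\omega\in I$ satisfy $|\lambda_n-j^2\omega^2|\ge\gamma$ for all integers $j\ge0$ and all odd $n\ge1$ with $(j,n)\ne(1,N)$.
\end{lemma}

\noindent{\it Proof.}
The case $j=0$ follows from $\lambda_1>0$.
For $n=jN$ with $j\ge3$, we write
\[
\lambda_n-j^2\omega^2=(\lambda_n-n^2)-j^2(\omega^2-N^2).
\]
By (\ref{asy}), the modulus is at least $|\bar V|$ if $\bar V\ne0$, and at least $c_VN^{-2}$ if $\bar V=0$, for every $\omega\in I$.

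It remains to treat $j\ge1$ and $h:=n-jN\ne0$.
On $I$, the number $\theta=\omega-N$ has a fixed sign, and $|\theta|\asymp\theta_N$.
Call such a pair $(j,n)$ {\it dangerous} for $\omega$ if $|\lambda_n-j^2\omega^2|\le1$.
With $B=1+\max|V|$, a dangerous pair satisfies
\begin{equation}\label{dang}
|h-j\theta|=|n-j\omega|\le\frac B{j\omega}.
\end{equation}
For large $N$ it follows that $|h|\le j$, $j|\theta|\ge|h|/2$ and $|j-h/\theta|\le1$.
For fixed $h$, at most $3+C|h||I|\theta_N^{-2}$ values of $j$ can therefore be dangerous for some $\omega\in I$.
For each of them, the set of $\omega\in I$ with $|\lambda_n-j^2\omega^2|<2N^{-3/4}$ has length at most
$CN^{-7/4}j^{-2}\le CN^{-7/4}\theta_N^2h^{-2}$.
We remove these sets for all $j\le J:=N^{15}$.
Summing over $1\le|h|\le J$, the removed measure is at most
\[
CN^{-7/4}(\theta_N^2+|I|\log N)=o(|I|).
\]
We also remove the points within $1/J$ of a fraction with denominator at most $N^4$.
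Their measure is $O(N^{-7})=o(|I|)$.
Let $\omega_0$ be a remaining irrational point in the middle third of $I$.

We use the standard properties of continued fractions \cite{khinchin}.
Let $i_0$ be the last index at which the convergent of $\omega_0$ has denominator at most $J$.
This convergent lies within $1/J$ of $\omega_0$, so its denominator exceeds $N^4$.
Let $\omega$ have the partial quotients of $\omega_0$ up to the index $i_0$, followed by an arbitrary sequence of 1's and 2's.
There are uncountably many such numbers.
Denote the convergents of $\omega$ by $n_i/j_i$.
Then $|\omega-\omega_0|\le j_{i_0}^{-2}\le N^{-8}$, so $\omega\in I$.

Suppose that $(j,n)$ is dangerous for $\omega$.
By (\ref{dang}), $|\omega-n/j|<1/(2j^2)$, so Legendre's theorem gives $n/j=n_i/j_i$ for some $i$.
Since $|\omega-n_i/j_i|>1/(2j_ij_{i+1})$, we obtain
\[
j_i^2\le j^2\le\frac{2B}\omega j_ij_{i+1}.
\]
Thus $j_i\le(2B/\omega)j_{i+1}$.
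For $i\ge i_0$ we have $j_{i+1}\le3j_i$, so necessarily $i<i_0$.
It follows that $j\le(2B/\omega)j_{i_0}\le J$ and $j^2|\omega^2-\omega_0^2|\le C/N$.
By the choice of $\omega_0$,
\[
|\lambda_n-j^2\omega^2|\ge2N^{-3/4}-C/N\ge\gamma .\qquad\Box
\]

Take such an $\omega$, and put $\sigma=\omega t$ and $\Omega=1$.
For $u=\phi+w$, Eq.~(KG) becomes
\[
\mathcal Dw+3\phi w^2+w^3=0,\qquad\mathcal D=\omega^2\partial_\sigma^2+H .
\]
Let $e=e_N(x)\cos\sigma$ and $(f,g)=\frac1\pi\int_0^{2\pi}\la f,g\ra\,d\sigma$, so that $(e,e)=1$.
Let $\Pi$ be the orthogonal projection that removes $e$.
By (\ref{asy}), $\|e\|_2$ and the norm of $\Pi$ are bounded uniformly in $N$.
Lemma \ref{l1} and (\ref{res}) give $\|\mathcal D^{-1}\Pi f\|_2\le C\|f\|_2/\gamma$.

We write $w=re+v$ with $v=\Pi v$ and $0<r\le6\sqrt\delta$.
The equation for $v$ is
\[
v=-\mathcal D^{-1}\Pi\big(3\phi(re+v)^2+(re+v)^3\big).
\]
The right side maps the ball $\|v\|_2\le r$ into itself, with Lipschitz constant $O(r/\gamma)=o(1)$.
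Hence there is a solution $v$, which depends continuously on $r$.
To expand it, put $g_N=\phi e_N^2$ and
\[
v_2=-\mathcal D^{-1}(3\phi e^2)=-\tfrac32H^{-1}g_N-\tfrac32\cos2\sigma\,(H-4\omega^2)^{-1}g_N .
\]
Since $2N$ is even, $|\lambda_n-4\omega^2|\ge N$ for every odd $n$, and so $\|v_2\|_2\le C$.
The contraction moves $r^2v_2$ by $O(r^3/\gamma)$, whence $v=r^2v_2+O(r^3/\gamma)$.
As $(\phi e^2,e)=0$, the remaining scalar equation, divided by $r$, is
\begin{equation}\label{bif}
\lambda_N-\omega^2+r^2\big(\Gamma_N+O(r/\gamma)\big)=0,
\end{equation}
where
\[
\Gamma_N=(e^3,e)+6(\phi e^2,v_2)=\tfrac34\la e_N^3,e_N\ra-9\la g_N,H^{-1}g_N\ra-\tfrac92\la g_N,(H-4\omega^2)^{-1}g_N\ra .
\]
The last term is $O(1/N)$.
Also $g_N\to\phi/2$ weakly in $L^2$, and $H^{-1}$ is compact.
Thus $\Gamma_N\to\frac9{16}-\frac94\la\phi,H^{-1}\phi\ra$.

This limit is negative for every $m>1$.
Indeed, concavity gives $\la\phi,\phi\ra\ge\frac23\max\phi^2$.
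By the Cauchy-Schwarz inequality and $H\phi=2\phi^3$,
\[
\la\phi,H^{-1}\phi\ra\ge\frac{\la\phi,\phi\ra^2}{\la\phi,H\phi\ra}\ge\frac{\la\phi,\phi\ra}{2\max\phi^2}\ge\frac13 .
\]
Hence the limit is at most $-3/16$, and the bracket in (\ref{bif}) is at most $-1/8$ for large $N$.
The left side of (\ref{bif}) is then positive for small $r$ and negative at $r=6\sqrt\delta$, so it has a zero.

The resulting solution has minimal period $2\pi/\omega$, since its $\cos\sigma$ component is nonzero.
The equation gives $\|w_{xx}\|_0\le CN^2r$, and so
\[
\|w_x\|_0\le(\|w\|_0\|w_{xx}\|_0)^{1/2}\le CN\sqrt\delta\to0 .
\]
The same bound holds for $w_t$.
As $w$ vanishes at $0$ and $\pi$ and $\phi\ge c\sin x$, the solution is positive on $(0,\pi)$ for large $N$.
It is odd in $x$, so it is a breather.

\subsection{Breathers close to the limit}\label{s43}
Let $\ep=\sqrt{m-1}$ be small again, and put $\ell=\log(1/\ep)$ and $\sigma=\ep t$.
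The slow-fast splitting below is the one used in \cite{lu,ggsz}.
We need it for every small $\ep$, and uniformly as the slow period diverges.

{\it The slow equation.}
The equation $Y''=Y-\frac34Y^3$ has the positive even solutions
\[
Y=\sqrt{8/3}\;b\,{\rm dn}(b\sigma,\kappa),\qquad b=(2-\kappa^2)^{-1/2},\qquad0<\kappa<1 .
\]
Their period $S=2{\bf K}(\kappa)/b$ increases from $\sqrt2\pi$ to $\infty$.
They satisfy $Y'^2=Y^2-\frac38Y^4-h$, where $h=\frac83b^4(1-\kappa^2)\in(0,\frac23)$.
Fix $S_0>\sqrt2\pi$, let $S\ge S_0$, and put $\Omega=2\pi/S$.
Constants may now depend on $S_0$, but not on $S$ or $\ep$.
From ${\bf K}=\log(1/\sqrt{1-\kappa^2})+O(1)$, we obtain $\min Y\asymp e^{-S/2}$.

The Cauchy-Schwarz inequality gives $\|f\|_0\le C\|f\|_{H^1(0,S)}$ for $S$-periodic functions, uniformly in $S$.
We have $|Y'|\le Y$ and $\int_0^SY^2d\sigma\le C$.
Hence $\|Y\|_0\le C$, and the differential equation gives $\|Y\|_4\le C$.

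Let $M=-\partial_\sigma^2+1-\frac94Y^2$ act on even $S$-periodic functions, that is, with Neumann conditions on $[0,S/2]$.
A direct calculation gives
\[
M(Y^2)=-3Y^2+2h,\qquad M1=1-\tfrac94Y^2 .
\]
Thus $M$ has two eigenfunctions that are affine in $Y^2$, with eigenvalues $-1\pm\sqrt{4-9h/2}$.
Since $Y$ is strictly monotone on $[0,S/2]$, each has at most one zero there.
By Sturm's theorem they are the two lowest eigenfunctions.
As $h$ stays away from $2/3$, the operator $M^{-1}$ is bounded on $L^2(0,S)$ uniformly in $S$.

Now let $M\eta=f$, and put $G=(1-\partial_\sigma^2)^{-1}$.
Then $M(\eta-Gf)=\frac94Y^2Gf$, and the right side has $L^2$ norm at most $C\|f\|_0$.
So $\eta-Gf$ has $H^1$ norm at most $C\|f\|_0$, and $\|\eta\|_0\le C\|f\|_0$.
Finally, $\eta=G(f+\frac94Y^2\eta)$ gives
\begin{equation}\label{Minv}
\|M^{-1}f\|_2\le C\|f\|_0 .
\end{equation}

{\it Choice of the period.}
We take the period in $t$ to be $\pi p$ with $p$ odd, so that $S=\pi p\ep$.
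The operator $D=\ep^2\partial_\sigma^2+\Lambda$ on $PX$ has the eigenvalues
\[
d_{jn}=\frac{(n^2-1)p^2-4j^2}{p^2}-\ep^2,\qquad n=3,5,\dots
\]
The following bound is a form of a classical fact on Pell's equation, proved by Vieta descent.

\begin{lemma}\label{l2}
If $p$ and $n\ge3$ are odd and $j$ is an integer, then $|(n^2-1)p^2-4j^2|\ge2(n-1)$.
\end{lemma}

\noindent{\it Proof.}
With the odd integer $l=np-2j$, we have $4j^2-(n^2-1)p^2=F(l,p):=l^2-2nlp+p^2$.
Among the pairs of odd integers with this value of $F$, take one that minimizes $|l|+|p|$.
By symmetry we may assume $p\ge|l|$.
If $l<0$, then $F\ge2n+2$.
If $l>0$, the odd pair $(l,2nl-p)$ has the same value of $F$.
Minimality gives $|2nl-p|\ge p$, that is, $p\le nl$.
As $F(l,\cdot)$ decreases on $[l,nl]$, we get $F\le F(l,l)\le-2(n-1)$. \hfill$\Box$

\medskip
Let $\Theta\ge1$ be a constant to be fixed below.
Call $p$ {\it good} if $|d_{jn}|\ge\Theta\ep^2$ for all $j$ and all odd $n\ge3$.
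We count the odd $p$ with $S\le4\ell$ that are not good.
For such $p$, some pair $(j,n)$ satisfies $|(n^2-1)p^2-4j^2|\le(\Theta+1)\ep^2p^2\le C\ell^2$.
Lemma \ref{l2} forces $n\le C\ell^2$.
Moreover, with $\rho=\sqrt{n^2-1}$, the number $\rho p$ lies within $C\ep\ell/\rho$ of an integer.
If two such values of $p$ belong to the same $n$ and differ by $g\ge1$, then $|\rho g-i|\le C\ep\ell/\rho$ for an integer $i$.
Since $\rho$ is irrational,
\[
1\le|\rho^2g^2-i^2|\le Cg\ep\ell .
\]
As $p\le2\ell/\ep$, each $n$ excludes at most $C\ell^2$ values.
Altogether, at most $C\ell^4$ values of $p$ are not good.

For good $p$ we have
\begin{equation}\label{Dinv}
\|D^{-1}f\|_2\le\frac{\|f\|_2}{\Theta\ep^2},\qquad\|D^{-1}f\|_s\le\|\partial_x^2D^{-1}f\|_s\le C\|f\|_{s+2}.
\end{equation}
To check the last inequality, note that $d_{jn}=n^2-m-(\ep j\Omega)^2$.
If $\ep|j|\Omega\le n/2$, then $d_{jn}\ge n^2/2$.
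Otherwise $n^2/|d_{jn}|\le4j^2\Omega^2/\Theta$.

{\it The fixed point.}
We put $u=\ep\tilde u$ with $\tilde u=(Y+\eta)\sin x+v$ and $v=Pv$.
Eq.~(KG) becomes
\[
M\eta=\la\tilde u^3,\sin x\ra-\tfrac34Y^3-\tfrac94Y^2\eta,\qquad Dv=-\ep^2P\tilde u^3 .
\]
For $v=0$, the right side of the first equation is of second order in $\eta$.
By (\ref{Minv}) and the contraction principle, this equation has a solution $\eta(v)$ on a ball $\|v\|_2\le r_0$.
Here $\eta(0)=0$, and both $r_0$ and the Lipschitz constant of $\eta(v)$ are uniform.

The map $v\mapsto-\ep^2D^{-1}P\tilde u^3$ then has Lipschitz constant at most $C/\Theta$, with $C$ independent of $\Theta$.
We fix $\Theta$ so that this is at most $1/2$.
The image of $0$ is $\frac14\ep^2D^{-1}(Y^3\sin3x)$, which has norm $O(\ep^2)$ by (\ref{Dinv}) and $\|Y\|_4\le C$.
For small $\ep$ we obtain a solution with $\|\eta\|_2+\|v\|_2\le C\ep^2$.

The remainder $z=v-\frac1{32}\ep^2Y^3\sin3x$ satisfies
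\[
Dz=-\ep^2P(\tilde u^3-Y^3\sin^3x)-\tfrac1{32}\ep^4\big((Y^3)''-Y^3\big)\sin3x .
\]
Thus $\|Dz\|_2\le C\ep^4$, and (\ref{Dinv}) gives $\|z_{xx}\|_0\le C\ep^4$.
Consequently
\begin{equation}\label{prof}
u=q\sin x+\frac{q^3}{32}\sin3x+O(\ep^5),\qquad q(t)=\ep Y(\ep t)+O(\ep^3),
\end{equation}
where the first error is measured in $C^2$ with respect to $x$, uniformly in $t$.
If $S\le4\ell-C_1$ with $C_1$ large, then $\min Y\asymp e^{-S/2}$ gives $q\ge\ep^3$.
The first error in (\ref{prof}) is at most $C\ep^5\sin x$, so $u>0$ on $(0,\pi)$.
Since $\max Y-\min Y\ge c$, the solution is not stationary, and it is a breather.

{\it The amplitude.}
The interval $4\ell-C_1-1\le S\le4\ell-C_1$ contains at least $c/\ep$ odd values of $p$, so it contains a good one.
For this solution, $u_t$ vanishes at $t=0$ and $t=\pi p/2$.
At these two times, (\ref{prof}) gives
\[
E=-\tfrac12\ep^2q^2+\tfrac3{16}q^4+\tfrac1{256}q^6-\tfrac1{128}q^6+O(\ep^8)=W(q)+O(\ep^8).
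\]
At $t=\pi p/2$ we have $q=O(\ep^3)$, so $E=O(\ep^8)$.
By conservation of energy, $W(q(0))=O(\ep^8)$.
Both $q(0)$ and $a_0$ equal $(\sqrt{8/3}+o(1))\ep$, and $W'\asymp\ep^3$ between them.
Therefore
\begin{equation}\label{low}
q(0)=a_0+O(\ep^5).
\end{equation}

\subsection{Result}
Proposition \ref{p1}, Section \ref{s42} and (\ref{qphi}) give the existence condition.

\begin{theorem}\label{th1}
Breathers exist if and only if $m>1$, that is, $-\alpha k^2<\mu$.
For every $m>1$, each $C^1$ neighborhood of $\phi$ contains uncountably many breathers with distinct minimal periods, and
\[
\frac43(m-1)\le a_*(m)^2\le\frac{32}{\pi^2}(m-1).
\]
\end{theorem}

Proposition \ref{p2} and (\ref{low}) give $a_*=a_0+O(\ep^5)$.
With the rest of Section \ref{s43}, this proves the next statement.

\begin{theorem}\label{th2}
As $m\downarrow1$,
\[
m-1=\frac38a_*^2-\frac1{128}a_*^4+O(a_*^6),
\]
which is (\ref{main}) in the original variables.
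Moreover, for each $S_0>\sqrt2\pi$ there is a constant $C$ such that the following holds for all small $\ep=\sqrt{m-1}$.
Among the odd $p$ with $S_0\le\pi p\ep\le4\log(1/\ep)-C$, all but at most $C\log^4(1/\ep)$ give a breather of period $\pi p$ with the profile (\ref{prof}).
\end{theorem}

These are oscillations of the fundamental mode, whose size is comparable to that of $\phi$.
Their rescaled amplitudes $\max q/\ep$ become dense in $(\sqrt{4/3},\sqrt{8/3})$ as $\ep\to0$.
The largest of them violate (\ref{ti}).

\section{Lifetime for sinusoidal initial functions}
We return to the initial functions of \cite{ti},
\[
u(x,0)=a\sin x,\qquad u_t(x,0)=0,\qquad a>0 .
\]
The solution is global, smooth and even in $t$, and it stays in $X$.
We write $u=q\sin x+w$ with $w=Pu$.
The energy is $E=-\frac12(m-1)a^2+\frac3{16}a^4$, so condition (\ref{ti}) is exactly $E\le0$.

First let $E\le0$ and $1<m<9$.
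The potential-well argument \cite{ps} applies, because $\Lambda>0$ on $PX$.
If $q$ vanished at some time, then $E\le0$ would force $u=u_t=0$ at that time, contrary to uniqueness.
Thus $q>0$ for all $t$.
The energy also gives
\[
(m-1)q^2\ge\la\Lambda w,w\ra-2E .
\]
We use $n^2-m\ge n^2(9-m)/9$ for $n\ge3$, and $\sum_{n\ {\rm odd}}n^{-2}\sin^2nx=\pi x/4$ on $[0,\pi/2]$.
The Cauchy-Schwarz inequality then yields
\begin{equation}\label{point}
w(x,t)^2\le\frac{9(m-1)}{9-m}\Big(\frac{\pi x}4-\sin^2x\Big)q(t)^2,\qquad0\le x\le\frac\pi2 .
\end{equation}

Next let $m-1=\frac38a^2-\xi a^4$, where $\xi\in\mathbb R$ is fixed and $a$ is small.
Then $E=\frac12\xi a^6$.
Since $\la u^2,u^2\ra\ge cq^4$, the energy gives $|q|\le Ca$ and $|q'|+\|w\|_{H^1}\le Ca^2$ for all $t$.
By (\ref{qeq}),
\begin{equation}\label{q2}
q''=\ep^2q-\tfrac34q^3+O(a^4).
\end{equation}
The function $z=w-\frac1{32}q^3\sin3x$ satisfies
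\[
z_{tt}+\Lambda z=-P(u^3-q^3\sin^3x)-\tfrac1{32}\big((q^3)''-\ep^2q^3\big)\sin3x .
\]
The $H^1$ norm of the right side is at most $Ca^2\|z\|_{H^1}+Ca^5$.
For $|t|\le a^{-2}$, Duhamel's formula and Gronwall's inequality show that $(z,z_t)=O(a^3)$ in $H^2\times H^1$.
In the same norm, $z$ then differs from the free wave $-\frac1{32}a^3\cos\sqrt\nu t\,\sin3x$ by $O(a^5|t|)$.
The energy of this free wave is $a^6/256+O(a^8)$.
Substituting $w=\frac1{32}q^3\sin3x+z$ into the total energy gives
\[
E=\tfrac12q'^2+W(q)+\tfrac12\la z_t,z_t\ra+\tfrac12\la\Lambda z,z\ra+O(a^7).
\]
Hence, for $|t|\le a^{-2}$,
\begin{equation}\label{slowE}
q'^2+2W(q)=\big(\xi-\tfrac1{128}\big)a^6+O(a^7+a^8|t|).
\end{equation}

If $\xi<1/128$, then (\ref{slowE}) gives $\ep^2q^2\ge-2W(q)\ge ca^6$ for $|t|\le ca^{-2}$.
By continuity $q\ge ca^2$, whereas $|w|\le Ca^3\sin x$.
So $u>0$ on $(0,\pi)$ during this time.

If $\xi>1/128$, then (\ref{q2}) gives $q''\le-ca^3$ while $q\ge\sqrt3a/2$.
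Thus $q$ falls to $\sqrt3a/2$ within a time $C/a$.
For $|q|\le\sqrt3a/2$ and $t\le ca^{-2}$, Eq.~(\ref{slowE}) gives $q'^2\ge ca^2(q^2+a^4)$.
Therefore $q$ keeps decreasing, and reaches $-\sqrt3a/2$ within a further time $Ca^{-1}\log(1/a)$.
At that time $u<0$ on all of $(0,\pi)$.

Together with (\ref{point}) and Proposition \ref{p1}, this proves the following.

\begin{theorem}\label{th3}
Let $u$ solve (KG) with $u(x,0)=a\sin x$ and $u_t(x,0)=0$, where $a>0$.
\begin{enumerate}
\item If $1<m<9$ and (\ref{ti}) holds, then for all $t$,
\[
q(t)>0,\qquad q(t)^2\ge a^2\Big(1-\frac{3a^2}{8(m-1)}\Big).
\]
Moreover, $u(x,t)=u(\pi-x,t)>0$ for all $t$ at every $x\in(0,\pi/2]$ with $x^{-1}\sin^2x>9\pi(m-1)/(32m)$.
\item For any $m$, if $\frac{\pi^2}{32}a^2>m-1$, then $u$ takes a negative value on $(0,\pi)$ in finite time.
\item Let $m-1=\frac38a^2-\xi a^4$, with $\xi$ fixed and $a$ sufficiently small.
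If $\xi<1/128$, then $u>0$ on $(0,\pi)$ for $|t|\le ca^{-2}$.
If $\xi>1/128$, then $u<0$ on all of $(0,\pi)$ at some time $0<t\le Ca^{-1}\log(1/a)$.
The constants depend only on $\xi$.
\end{enumerate}
\end{theorem}

For example, the breathing solution shown in \cite{ti} has $(\mu,\beta,L)=(0.125,1,8)$ and $(A,\alpha)=(0.06,-0.075)$, so that $m\approx2.70$.
By the first statement, its value at the antinode is positive at all times.
The exact solution therefore never turns into a simple oscillation around zero.

\section{Conclusion}
In this paper, the existence of exact space-time breathers is decided for all $\alpha<0$, $\beta>0$ and $\mu$: they exist precisely when $-\alpha k^2<\mu$.
Near this threshold, the limit of their amplitude is given by (\ref{main}), with matching upper and lower bounds.
The formula of \cite{ti} is the zero-energy curve of the sinusoidal initial functions, and the correction to it comes from the third harmonic.
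The same corrected curve separates long confinement from sign reversal for those initial functions.

Some questions remain open.
Far from the threshold, $a_*^2/(m-1)$ is only located between $4/3$ and $32/\pi^2$, and the breathers constructed there are small oscillations of high frequency around $\phi$.
For sinusoidal initial functions, positivity up to the nodes is obtained only on a long finite interval of time.
The stability of the exact breathers is not addressed.

\end{document}
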